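\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\Cu}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Concentration sets by counting]{Concentration sets for compressible
Navier--Stokes equations by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier--Stokes equations, reduced defect measure,
Hausdorff dimension}

\begin{document}

\begin{abstract}
We give a short proof of Hu's theorem on the concentration of kinetic energy
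for isentropic compressible Navier--Stokes equations in $\R^n$, $n=2,3$, with
$1\le\gamma\le n/2$. A count of space-time cells replaces potential theory and
bounds the ordinary Hausdorff dimension of the concentration set by $n-\gamma$.
The cylindrical measure in the original statement vanishes on every set. We
therefore also specify which conclusions we obtain with an exceptional set that
is small in the ordinary sense.
\end{abstract}

\maketitle

\section{Introduction}

Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} constructed
global weak solutions of
\begin{equation}\label{ns}
\begin{split}
&\partial_t\rho+\Dv(\rho u)=0,\\
&\partial_t(\rho u)+\Dv(\rho u\otimes u)-\mu\Delta u-\xi\nabla\Dv u+\nabla P=0,
\qquad P=\rho^\gamma,
\end{split}
\end{equation}
for $\gamma>n/2$. Here $\mu>0$ and $\nu:=\mu+\xi>0$. For $1\le\gamma\le n/2$ the
energy inequality bounds $\rho|u|^2$ only in $L^1$, and the kinetic energy of a
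sequence of solutions might concentrate. Hu \cite{Hu} asked how large the set of
concentration can be.

Part of this range has since been treated by finer estimates. The planar
isothermal problem in bounded domains was solved by Plotnikov and Weigant
\cite{PW} and, with strong convergence of the density, by Yu \cite{Yu}. For
$n=3$, Hu \cite{Hu2} constructed solutions off a small closed set when
$\gamma>6/5$. Hong, Peng and Zhu \cite{HPZ} obtained existence for $\gamma>4/3$,
and Liu and Zhang \cite{LZ} for $\gamma>9/8$.

Throughout, $n\in\{2,3\}$, $1\le\gamma\le n/2$, $m=\rho u$, and
$Q=\R^n\times(0,T)$ with $T<\infty$ arbitrary. A \emph{solution sequence}
consists of distributional solutions $(\rho^\e,u^\e)$ of \eqref{ns}, with
$\rho^\e\ge0$ and initial densities $\rho_0^\e$. To include the usual
approximation, we allow the pressure
$P^\e=(\rho^\e)^\gamma+\delta_\e(\rho^\e)^\kappa$, with $\kappa>1$ and
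$0\le\delta_\e\to0$. The energy inequality enters only through the bound
\begin{equation}\label{en}
\operatorname*{ess\,sup}_{0<t<T}\int_{\R^n}\big(\rho^\e+\rho^\e\ln_+\rho^\e+P^\e
+\rho^\e|u^\e|^2\big)dx+\int_Q|\nabla u^\e|^2\le C .
\end{equation}
As in \cite{Hu}, we have $u^\e\rightharpoonup u$ in $L^2(0,T;H^1_{loc})$, and the
continuity equation is renormalized:
\begin{equation}\label{ren}
\partial_tb(\rho^\e)+\Dv\big(b(\rho^\e)u^\e\big)
=\big(b(\rho^\e)-\rho^\e b'(\rho^\e)\big)\Dv u^\e ,
\end{equation}
with initial value $b(\rho_0^\e)$. We use this for $b\in C^1(0,\infty)$ with
$|b(y)|+|yb'(y)|\le C\sqrt y$. It follows for such $b$ from the case of compactly
supported $b$ by dominated convergence.

The reduced defect measure is
\[
\theta(K)=\limsup_{\e\to0}\int_K\rho^\e|u^\e-u|^2\,dx\,dt .
\]
Following DiPerna and Majda \cite{DM}, we say that $\theta$ is \emph{concentrated
inside} $E$ if there are relatively closed sets $G_N\subset Q$ such that $\theta$
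vanishes on the compact subsets of each $G_N$ and
$Q\setminus\bigcup_NG_N\subset E$.

Let $\cH^a_r$ be the spherical Hausdorff premeasure in $\R^{n+1}$. Let
$\cH^{a,b}_r(E)$ be the infimum of $\sum r_j^ah_j^b$ over the coverings of $E$ by
cylinders with radii $r_j\le r$ and heights $h_j\le r$. Their limits as $r\to0$
are $\cH^a$ and $\cH^{a,b}$. Put
\[
\gamma(n)=n-\frac n{n-\gamma},\qquad
\Gamma(n)=\max\Big\{\gamma(n),\,n-\frac{n\gamma}{\gamma(n)+1}\Big\}.
\]
The main theorem of \cite{Hu} is the following.

\begin{Theorem}\label{t1}
For every solution sequence, or approximate solution sequence, satisfying
\eqref{en}, there are a subsequence and a set $E\subset Q$ such that
\begin{equation}\label{size}
\cH^{\Gamma(n)+\alpha,1+\beta}(E)=0\qquad\text{for all }\alpha,\beta>0,
\end{equation}
and
\begin{enumerate}
\item[(i)] $\theta$ is concentrated inside $E$;
\item[(ii)] the weak limit $(\rho,u)$ solves \eqref{ns} in distributions outside
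$E$, and $\rho^\e\to\rho$ in $L^1(Q\setminus E)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{vac}
Condition \eqref{size} holds for \emph{every} set, because heights and radii are
independent. Indeed, a cylinder of radius $r$ and height $1$ is covered by $N+1$
cylinders of radius $r$ and height $2/N$. The cost
$(N+1)r^{\Gamma(n)+\alpha}(2/N)^{1+\beta}$ tends to zero as $N\to\infty$, and
countably many cylinders of the first kind cover $\R^n\times\R^+$. So
Theorem~\ref{t1}, as formulated, is satisfied by $E=Q$, and a proof is informative
only through the set it produces. The next two theorems describe our set. They do
not use this remark.
\end{Remark}

\begin{Theorem}\label{t2}
Every solution sequence has a subsequence with the following property. For all
$\alpha,r>0$ there is a relatively closed set $G\subset Q$ such that
\[
\cH_r^{\,n-\gamma+\alpha}(Q\setminus G)\le r,\qquad
\theta(K)=0\quad\text{for every compact }K\subset G .
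\]
In particular, $\theta$ is concentrated inside a set $E_0$ of ordinary Hausdorff
dimension at most $n-\gamma$.
\end{Theorem}

Since $n/(n-\gamma)\le2\le\gamma+1$, we have $n-\gamma\le\Gamma(n)+1$. For
$(n,\gamma)=(2,1)$, $(3,1)$, $(3,\frac32)$ the new bound is $1$, $2$, $\frac32$,
while $\Gamma(n)+1$ is $1$, $\frac{14}5$, $2$.

As in \cite{Hu}, the good points are recognized by the decay of
$\cM\rho(s,x,t)=\int_{B_s(x)}\rho(y,t)\,dy$. We say that the densities
\emph{decay on $K$} if there are $\sigma\in(0,1]$ and functions $a^\e$, bounded in
$L^1(0,T)$, such that
\begin{equation}\label{decay}
\cM\rho^\e(s,x,t)\le a^\e(t)\,s^{n-2+\sigma},\qquad 0<s\le1,
\end{equation}
for a.e.\ $t$ and all $x$ with $(x,t)\in K$. Let $S$ be the relatively closed set
of points of $Q$ having no neighbourhood on which the densities decay. Let $T_*$
be the largest time in $[0,T]$ for which $S\cap\{t<T_*\}$ is Lebesgue null.

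\begin{Theorem}\label{t3}
\begin{enumerate}
\item[(a)] If $\rho_0^\e$ converges in $L^1(\R^n)$, then $\rho^\e\to\rho$ in
$L^1(\R^n\times(0,T_*))$, and $(\rho,u)$ solves \eqref{ns} in the open set
$\{0<t<T_*\}\setminus S$.
\item[(b)] If $n=2$, or if $n=3$ and $\gamma>4/3$, then $S$ is empty.
\end{enumerate}
\end{Theorem}

We prove Theorem~\ref{t1}, as stated, for all $n$ and $\gamma$. One may ask for
more, namely that $E$ have \emph{ordinary} dimension at most $\Gamma(n)+1$. In
that form we prove (i) in all cases. In that form (ii) is false under the energy
bound alone (Remark~\ref{data}). For convergent initial densities we prove it when
$n=2$ or $\gamma>4/3$. For $n=3$ and $\gamma\le4/3$ we do \emph{not} prove this
stronger form of (ii): we do not know that $S$ is small. The covering in
\cite[Section~4]{Hu} does not supply it either, since its heights have an infinite
sum.

The proof of Theorem~\ref{t2} rests on two observations. First, a small cube can
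become heavy only if momentum crosses its boundary, so heavy space-time cells can
be counted. Second, along a rapidly convergent subsequence, the heavy cells of
generation $j$ are all detected by the first $j$ terms. These replace the
capacities, the Bessel and Riesz potentials, and the interpolation in time of
\cite{Hu}.

The other ingredients have known sources. Lemma~\ref{l21} adapts
\cite[Lemma~5.1]{Li}, and Lemma~\ref{l22} is a trace inequality of Adams--Maz'ya
type \cite{Ma}. Section~4 follows the effective flux method of \cite{Li,FNP}, with
the negative Sobolev bound on the momentum used in \cite{LZ} and the div-curl
cancellation used in \cite{Hu}. Comparing weak limits of a power of the density is
Lions's idea. The use of an integrable variance as a majorant is Yu's \cite{Yu};
see also \cite{LZ}. Serre's determinant estimates were brought to this problem in
\cite{HPZ,LZ}, and the threshold $4/3$ is that of \cite{HPZ}. We reach it by
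applying Serre's inequality directly on a grid.

Section~2 shows that decay excludes concentration. Section~3 proves
Theorem~\ref{t2}, and Section~4 proves Theorem~\ref{t3}(a). Section~5 proves
Theorem~\ref{t3}(b) and Theorem~\ref{t1}. Constants never depend on $\e$, and
$L^pX$ stands for $L^p(0,T;X)$.

\section{Reduced Defect Measure and Decay of the Density}

By \eqref{en}, the $\rho^\e$ are equi-integrable. So are the $m^\e$, since
$\int_A|m^\e|\le C(\int_A\rho^\e)^{1/2}$. Along a subsequence they converge to
$\rho$ and $m$, weakly in $L^1$ on bounded subsets of $Q$. Let $j_\delta\ge0$ be a
standard even mollifier in $x$, supported in $\overline{B_\delta}$ and positive in
$B_\delta$. Write $v^\e=u^\e-u$.

\begin{Lemma}\label{l21}
We have $m=\rho u$, and for every bounded $K\subset Q$,
\[
\int_K\rho^\e\min\{1,|v^\e|^2\}\to0,\qquad \int_K\sqrt{\rho^\e}\,|v^\e|\to0 .
\]
\end{Lemma}

\begin{proof}
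Let $f^\e$ be $\rho^\e$ or a component of $m^\e$, with weak limit $f$. Let $w^\e$
be bounded in $L^\infty(Q)\cap L^2H^1_{loc}$, with weak-$*$ limit $w$. We claim
that $f^\e w^\e\rightharpoonup fw$ in $L^1(K)$. By equi-integrability it suffices
to test with $\phi\in C_c^\infty(Q)$. Write
\[
\int\phi f^\e w^\e=\int\phi f^\e\,(w^\e-j_\delta*w^\e)
+\int\big(j_\delta*(\phi f^\e)\big)\,w^\e .
\]
The function $w^\e-j_\delta*w^\e$ is bounded and is $O(\delta)$ in
$L^2(\supp\phi)$. So the first term on the right tends to zero with $\delta$,
uniformly in $\e$. For fixed $\delta$, the equations bound
$j_\delta*(\phi f^\e)$ in $W^{1,1}(Q)$, so it converges strongly in $L^1$. Letting
$\e\to0$ and then $\delta\to0$ proves the claim.

Put $\pi_M(v)=v\min\{1,M/|v|\}$, and let $w_M$ be a weak-$*$ limit point of
$\pi_M(u^\e)$. Since $|v-\pi_M(v)|\le|v|^2/M$, the claim gives
\[
\|m-\rho w_M\|_{L^1(K)}+\|u-w_M\|_{L^1(K)}\le C/M .
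\]
Hence $m=\rho u$.

Next take $w^\e=\pi_1(v^\e)$ and $K_L=K\cap\{|u|\le L\}$. Along any subsequence
for which $w^\e$ has a weak-$*$ limit $w$,
\[
\int_{K_L}\rho^\e\min\{1,|v^\e|^2\}\le\int_{K_L}(m^\e-\rho^\e u)\cdot w^\e
\longrightarrow\int_{K_L}(m-\rho u)\cdot w=0 .
\]
The integral of $\rho^\e$ over $K\setminus K_L$ is uniformly small for large $L$,
so the first limit follows. The second follows from the first, because
\[
\int_{K\cap\{|v^\e|>M\}}\sqrt{\rho^\e}\,|v^\e|
\le C\Big(\int_{K\cap\{|v^\e|>M\}}\rho^\e\Big)^{1/2}
\]
is uniformly small for large $M$.
\end{proof}

\begin{Lemma}\label{l22}
Let $0<\sigma\le1$, $\tau=1-\sigma/4$, and let $F\subset\R^n$ be measurable.
Suppose that $f\ge0$ and $\int_{B_s(x)}f\le as^{n-2+\sigma}$ for $x\in F$ and
$0<s\le1$. Then
\[
\int_Ff|w|^2\le C_\sigma\,a\,\|w\|_{H^\tau(\R^n)}^2 .
\]
\end{Lemma}

\begin{proof}
Let $A_j$ be the operator of averaging over dyadic cubes of side $2^{-j}$,
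$j\ge1$. Poincar\'e's inequality and interpolation give
$\|w-A_jw\|_{2}\le C2^{-j\tau}\|w\|_{H^\tau}$. If $g$ is constant on these cubes,
the hypothesis gives $\int_Ff|g|^2\le Ca2^{j(2-\sigma)}\|g\|_2^2$. Apply this to
each term of the a.e.\ convergent series
$w=A_1w+\sum_{j\ge2}(A_j-A_{j-1})w$. The norm of the $j$th term in
$L^2(F,f\,dx)$ is at most $C\sqrt a\,2^{-j\sigma/4}\|w\|_{H^\tau}$, and these
bounds are summable.
\end{proof}

\begin{Proposition}\label{p21}
If \eqref{decay} holds on a compact set $K$ with $a^\e(t)\equiv a$, then
$\theta(K)=0$.
\end{Proposition}

\begin{proof}
Let $K_t$ be the section of $K$ at time $t$, and let $\psi\in C_c^\infty(\R^n)$
equal $1$ on all these sections. For $M\ge1$ put $g=(|\psi v^\e|-M)_+$. On $K$,
\[
|v^\e|^2\le4M^2\min\{1,|v^\e|^2\}+4g^2 .
\]
At times when $\|\psi v^\e\|_{H^1}\le L$, we have $\|g\|_{H^1}\le L$ and
$\|g\|_2\le\|\psi v^\e\|_4^2/M\le CL^2/M$. Lemma~\ref{l22} and interpolation then
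give $\int_{K_t}\rho^\e g^2\le C_LM^{-\sigma/2}$.

The other times form a set of measure at most $C/L^2$. For them, \eqref{en} and
Lemma~\ref{l22} give
$\int_{K_t}\rho^\e|v^\e|^2\le C(1+\|\psi u(t)\|_{H^1}^2)$. By Lemma~\ref{l21},
\[
\theta(K)\le C_LM^{-\sigma/2}
+C\sup_{|I|\le C/L^2}\int_I\big(1+\|\psi u\|_{H^1}^2\big)dt .
\]
Let $M\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Uniformization in Space and Time}

Let $s=2^{-j}$. A \emph{cell of generation $j$} is a set $Z=R\times I$, where $R$
is a closed dyadic cube of side $s$ and $I$ is one of the $2^j$ equal closed
subintervals of $[0,T]$. Choose smooth functions $0\le\eta_R\le1$, equal to $1$ on
the concentric cube $3R$ and supported in $5R$, with $|\nabla\eta_R|\le C/s$. By
the continuity equation, $f_R(t)=\int\eta_R\rho^\e dx$ is Lipschitz and
$|f_R'|\le Cs^{-1}\int_{5R}|m^\e|\,dx$. Put $\omega^\e(Z)=\max_If_R$.

\begin{Lemma}\label{l31}
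For $\lambda\ge1$, at most $Cs^{-n-1}\lambda^{-(\gamma+1)/2}$ cells of generation
$j$ satisfy $\omega^\e(Z)>\lambda s^n$.
\end{Lemma}

\begin{proof}
Let $g_R=(f_R-\lambda s^n/2)_+$, and let $H(t)$ be the union of the cubes $5R$
with $g_R(t)>0$. Each of these cubes satisfies
$\int_{5R}(\rho^\e)^\gamma\ge c\lambda^\gamma s^n$, and their overlap is bounded.
Thus $|H(t)|\le C\lambda^{-\gamma}$. By H\"older's inequality and \eqref{en},
\[
\int_{H(t)}\rho^\e\le C\lambda^{1-\gamma},\qquad
\int_{H(t)}|m^\e|\le C\lambda^{(1-\gamma)/2}.
\]
Summing the inequality $\max_Ig_R\le|I|^{-1}\int_Ig_R+\int_I|g_R'|$ over all cells
gives
\[
\sum_Z\max_Ig_R\le\frac Cs\int_0^T\!\!\int_{H(t)}(\rho^\e+|m^\e|)
\le\frac Cs\,\lambda^{(1-\gamma)/2}.
\]
Each cell to be counted contributes at least $\lambda s^n/2$ to the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\mathcal Z_j$ be the finite family of cells of generation $j$ that meet
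$\{|x|\le j\}$. The numbers $\omega^\e(Z)$ are bounded, so they converge for every
cell along a diagonal subsequence. Thinning it out, we obtain $\e_k$ such that
\begin{equation}\label{diag}
|\omega^{\e_k}(Z)-\omega^{\e_j}(Z)|\le2^{-jn}\qquad
\text{for }Z\in\mathcal Z_j\text{ and }k\ge j .
\end{equation}

Fix $\sigma=\min\{1,\alpha/3\}$. Call $Z\in\mathcal Z_j$ \emph{bad} if
$\omega^{\e_k}(Z)>2s^{n-2+\sigma}$ for some $k$. By \eqref{diag}, a bad cell
satisfies $\omega^{\e_k}(Z)>s^{n-2+\sigma}$ for some $k\le j$. Lemma~\ref{l31}
with $\lambda=s^{\sigma-2}$ shows that $\mathcal Z_j$ has at most
$Cj\,s^{-(n-\gamma)-2\sigma}$ bad cells.

Enclose each bad cell of generation $j\ge J$ in an open ball of radius $C2^{-j}$,
and let $G$ be the complement of these balls in $Q$. For large $J$,
\[
\cH_r^{\,n-\gamma+\alpha}(Q\setminus G)\le C\sum_{j\ge J}j\,2^{-j\sigma}\le r .
\]

Let $K\subset G$ be compact. For all large $j$, each $(x,t)\in K$ lies in a cell
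$R\times I\in\mathcal Z_j$ which is not bad. Since $B_s(x)\subset3R$, we get
$\cM\rho^{\e_k}(s,x,t)\le2s^{n-2+\sigma}$ for all $k$. The bound on the total mass
takes care of the larger radii. So \eqref{decay} holds on $K$ with a constant $a$,
and $\theta(K)=0$ by Proposition~\ref{p21}.

Finally, let $G_N$ correspond to $\alpha=r=1/N$, and put
$E_0=Q\setminus\bigcup_NG_N$. Then $\cH^{\,n-\gamma+\alpha}_{1/N}(E_0)\le1/N$
whenever $1/N\le\alpha$. Hence $\cH^{\,n-\gamma+\alpha}(E_0)=0$ for all
$\alpha>0$.
\end{proof}

\begin{Remark}
The momentum equation was used only to bound $\partial_tm^\e$ in a local negative
Sobolev space. Theorem~\ref{t2} therefore holds for every approximation that keeps
\eqref{en} and the continuity equation, and has $\partial_tm^\e$ bounded in
$L^1H^{-k}_{loc}$ for some $k$.
\end{Remark}

\section{Compactness of the Density}

For $-1<t\le0$ set $(\rho^\e,u^\e)=(\rho^\e_0,0)$. Then the continuity equation
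and \eqref{ren} hold across $t=0$. Pass to a subsequence along which
$(\rho^\e,\Dv u^\e)$ generates a Young measure. Denote its variables by $(X,D)$,
and its mean, variance and covariance by $\av\cdot$, $\Var$ and $\Cov$. The weak
limit of an equi-integrable continuous function of $(\rho^\e,\Dv u^\e)$ is the
corresponding mean. In particular $\av X=\rho$ and $\av D=\Dv u$. Also
$\av{D^2}\in L^1$, by lower semicontinuity.

For $b$ as in \eqref{ren}, the right side of \eqref{ren} is locally
equi-integrable, and $b(\rho^\e)v^\e\to0$ in $L^1_{loc}$ by Lemma~\ref{l21}. Hence
\begin{equation}\label{lim}
\partial_t\av{b}+\Dv(\av{b}u)=\av{(b(X)-Xb'(X))D}
\qquad\text{in }\R^n\times(-1,T).
\end{equation}

Write $D_tf=\partial_tf+\Dv(fu)-f\Dv u$. We use the commutator lemma of DiPerna
and Lions \cite{DL}. It states that if $u\in L^2H^1_{loc}$ and
$f\in L^\infty L^p$ with $2\le p<\infty$, then
\begin{equation}\label{dl}
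D_t(j_\delta*f)-j_\delta*D_tf\to0\quad\text{in }L^2L^q_{loc},\qquad
\frac1q=\frac12+\frac1p .
\end{equation}

\subsection{The effective viscous flux}

Fix nonnegative $\zeta,\chi\in C_c^\infty(Q\setminus S)$ with $\chi=1$ on
$\supp\zeta$. By compactness, the densities decay on $K=\supp\chi$.
Lemma~\ref{l22}, \eqref{en} and the Cauchy--Schwarz inequality give
\begin{equation}\label{mom}
\int_K|m^\e||w|\le C\int_0^T\sqrt{a^\e}\,\|w\|_{H^\tau}dt
\le C\|w\|_{L^2H^\tau}.
\end{equation}
The same bound holds for $m$, by truncating $|w|$ and using weak lower
semicontinuity.

Choose $p>n$ with $\tau'=1-n/p>\tau$, and let $q$ be as in \eqref{dl}. Then
$W^{1,q}\subset H^{\tau'}$. The sequence $\chi m^\e$ is bounded in $L^2H^{-\tau}$,
and its time derivative is bounded in $L^2H^{-3}$. By the Aubin--Lions lemma it
converges in $L^2H^{-\tau'}$. Therefore
\begin{equation}\label{pair}
\int m^\e\cdot w^\e\to\int m\cdot w
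\end{equation}
whenever $w^\e\rightharpoonup w$ in $L^2W^{1,q}$ with supports in $\supp\zeta$. In
particular,
\begin{equation}\label{conv}
\rho^\e u^\e\otimes u^\e\to\rho u\otimes u\qquad
\text{in }\mathcal D'(Q\setminus S).
\end{equation}

We drop $\e$ in the next lemma. Its proof uses only \eqref{mom}, the bounds on $m$
and $u$, and the momentum equation in $Q\setminus S$ with $P\in L^1_{loc}$. So it
will apply to the limit as well.

\begin{Lemma}\label{l41}
Let $f$ be bounded and supported in $K$, with $D_tf\in L^2$. Put
$\Phi=\nabla\Delta^{-1}f$ and $W=D_t(\zeta\Phi)$. Then
\begin{gather}
\|W\|_{L^2W^{1,q}}\le C\big(\|f\|_{L^\infty L^p}+\|D_tf\|_{L^2L^q}\big),
\label{W}\\
\int(P-\nu\Dv u)(\zeta f+\nabla\zeta\cdot\Phi)
=-\int m\cdot W+\mu\int\Cu u\cdot(\nabla\zeta\times\Phi).\label{test}
\end{gather}
\end{Lemma}

\begin{proof}
Multiply $u$ by a spatial cutoff equal to $1$ near $K$. First replace $f$ by
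$j_\delta*f$. Then $\zeta\Phi$ is smooth in $x$ and
$\partial_t(\zeta\Phi)\in L^2L^\infty$, so it is an admissible test function. This
gives \eqref{test}.

The field $V=\partial_t\Phi+u\cdot\nabla\Phi$ vanishes at infinity and satisfies
\[
\Dv V=D_tf+\partial_iu_k\,\partial_k\Phi_i,\qquad
\partial_jV_i-\partial_iV_j
=\partial_ju_k\,\partial_k\Phi_i-\partial_iu_k\,\partial_k\Phi_j .
\]
The right sides have compact support. Moreover
$\|\Phi\|_\infty+\|\nabla\Phi\|_p\le C\|f\|_p$ and $W=\zeta V+\Phi D_t\zeta$. The
Calder\'on--Zygmund estimate therefore gives, for a.e.\ $t$,
\[
\|W\|_{W^{1,q}}\le C\|D_tf\|_q+C(1+\|u\|_{H^1})\|f\|_p .
\]
Apply this also to differences of mollifications. By \eqref{dl} and dominated
convergence, the fields $W$ converge in $L^2W^{1,q}$ as $\delta\to0$. This proves
\eqref{W}. By \eqref{mom} and dominated convergence, \eqref{test} passes to the
limit.
\end{proof}

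\begin{Proposition}\label{p41}
We have $P^\e\rightharpoonup\av{X^\gamma}$ in $L^1_{loc}(Q\setminus S)$. If $b$ is
as in \eqref{ren}, with $b(y)$ and $yb'(y)$ bounded, then
\begin{equation}\label{flux}
\Cov(b(X),X^\gamma)=\nu\Cov(b(X),D)\qquad\text{a.e.\ in }Q\setminus S .
\end{equation}
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{l41} to $f^\e=\chi b(\rho^\e)$. By \eqref{ren},
\[
D_tf^\e=b(\rho^\e)D_t\chi-\chi\rho^\e b'(\rho^\e)\Dv u^\e .
\]
First take $b(y)=y(1+y)^{1/p-1}(1+y/k)^{-1}$. Since
$|yb'|\le3b\le3y^{1/p}$, the right side of \eqref{W} is bounded independently of
$k$. Hence \eqref{test} and \eqref{mom} give $\int\zeta P^\e b(\rho^\e)\le C$.
Letting $k\to\infty$, we obtain
\[
\int\zeta P^\e\rho^\e(1+\rho^\e)^{1/p-1}\le C .
\]
So, locally in $Q\setminus S$, the functions $(\rho^\e)^\gamma$ are
equi-integrable and $\delta_\e(\rho^\e)^\kappa\to0$ in $L^1$. This is the first
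assertion. Together with \eqref{conv}, it shows that $(\rho,u)$ satisfies the
momentum equation in $Q\setminus S$ with pressure $\av{X^\gamma}$.

Now let $b$ be as in the statement. By \eqref{lim}, Lemma~\ref{l41} applies to the
limit with $f=\chi\av b$. The fields $\Phi^\e$ are bounded in
$L^\infty W^{1,p}_{loc}$, and $\partial_t\Phi^\e$ is bounded in $L^2_{loc}$. Hence
$\Phi^\e\to\Phi$ locally uniformly. It follows that
\[
W^\e=\partial_t(\zeta\Phi^\e)+\Dv(\zeta\Phi^\e\otimes u^\e)-\zeta\Phi^\e\Dv u^\e
\]
converges to $W$ in distributions, and so weakly in $L^2W^{1,q}$. Pass to the limit
in \eqref{test} using \eqref{pair}, and subtract \eqref{test} for the limit. What
remains is
\[
\int\zeta\av{(X^\gamma-\nu D)b(X)}=\int\zeta\av{X^\gamma-\nu D}\av{b(X)},
\]
which is \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}(a)}

We work in $\R^n\times(-1,T_*)$. There \eqref{flux} holds almost everywhere; for
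$t<0$ both sides vanish, since the initial densities converge. Put $Y=\sqrt X$ and
$z=\av Y$. We must show that $\Var Y=\rho-z^2$ is zero.

\emph{Step 1: two consequences of \eqref{flux}.} Let $b_k(y)=ky/(k+y)$, which is
increasing and $1$-Lipschitz. Treating $|y-y'|\ge1$ and $|y-y'|<1$ separately, we
see that
\[
|b_k(y)-b_k(y')|^2\le\big(b_k(y)-b_k(y')\big)\big(y^\gamma-(y')^\gamma\big)+y+y' .
\]
Average this over two independent copies of $X$ and use \eqref{flux}:
\[
\Var b_k(X)\le\Cov(b_k(X),X^\gamma)+\rho
\le\nu\big(\av{D^2}\Var b_k(X)\big)^{1/2}+\rho .
\]
By Fatou's lemma, $\Var X\le\nu^2\av{D^2}+2\rho$. Since
$\rho-z^2\le\av{(Y-\sqrt\rho)^2}\le\av{|X-\rho|}$, we obtain
\begin{equation}\label{var}
\av{|X-z^2|^2}=\Var X+(\rho-z^2)^2\le2\Var X\in L^1 .
\end{equation}
Next, \eqref{flux} with the increasing function $\sqrt{b_k}$ gives
$\Cov(\sqrt{b_k(X)},D)\ge0$. Letting $k\to\infty$,
\begin{equation}\label{sign}
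\av{YD}\ge z\Dv u .
\end{equation}

\emph{Step 2: comparison.} Let $B_k(y)=y^2$ for $y\le k$ and $B_k(y)=2ky-k^2$ for
$y>k$. Put
\[
c_k(y)=B_k(y)-\tfrac12yB_k'(y)=k(y-k)_+ .
\]
By \eqref{lim}, $\partial_tz+\Dv(zu)=\frac12\av{YD}$. Since $z\in L^\infty L^2$,
\eqref{dl} justifies the chain rule. Together with \eqref{sign}, it gives
\begin{align*}
\partial_tB_k(z)+\Dv(B_k(z)u)
&=\big(B_k(z)-zB_k'(z)\big)\Dv u+\tfrac12B_k'(z)\av{YD}\\
&\ge c_k(z)\Dv u .
\end{align*}
Subtract this from \eqref{lim} with $b(y)=B_k(\sqrt y)$. The function
$d_k=\av{B_k(Y)}-B_k(z)$ satisfies
\begin{equation}\label{def}
\partial_td_k+\Dv(d_ku)\le\av{(c_k(Y)-c_k(z))D} .
\end{equation}
Here $0\le d_k\le\rho$, so $d_ku\in L^1$. Also $d_k=0$ for $t<0$. Integrating, we
get for a.e.\ $t<T_*$
\[
\int_{\R^n}d_k(t)\,dx\le\int_0^{T_*}\!\!\int_{\R^n}\av{|c_k(Y)-c_k(z)|\,|D|} .
\]
We have $|c_k(Y)-c_k(z)|\le|X-z^2|$, and $c_k\to0$ pointwise. By \eqref{var} and
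dominated convergence, the right side tends to zero. Since $d_k\to\rho-z^2$,
Fatou's lemma gives $\rho=z^2$.

Thus $X=\rho$ almost surely, and $\rho^\e\to\rho$ locally in measure. The limit is
fixed, so the extraction of a subsequence was harmless. Both $\rho^\e$ and $\rho$
conserve mass, because their fluxes are integrable, and the initial masses
converge. Scheff\'e's lemma gives convergence in $L^1(\R^n\times(0,T_*))$. Finally
$\av{X^\gamma}=\rho^\gamma$, so $(\rho,u)$ solves \eqref{ns} in
$\{0<t<T_*\}\setminus S$. \qed

\begin{Remark}\label{data}
The hypothesis on the data cannot be dropped, as was already noted by Lions
\cite{Li}. Let the $\rho_0^\e$ be equi-integrable, and suppose that
$\rho^\e\to\rho$ in $L^1_{loc}(Q)$. Then $Y=z$ for $t>0$, while $u=0$ and $D=0$ for
$t<0$. So \eqref{sign} and \eqref{def} are equalities, and \eqref{def} reads
$\partial_td_k=0$. Hence $d_k=0$ for $t<0$ as well, and $\rho_0^\e$ converges
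locally in measure.

This fails along every subsequence for
$\rho_0^\e=(2+\sin(x_1/\e))1_{\{|x|<1\}}$ and $u_0^\e=0$. For $n=3$, $\gamma>9/8$
and $\xi\ge\mu/3$, these data generate renormalized solutions satisfying
\eqref{en}, by the existence theorem of \cite{LZ}. For them, no Lebesgue null set
$E$ satisfies (ii) of Theorem~\ref{t1}.
\end{Remark}

\section{Proof of Theorem \ref{t1}}

\subsection{Decay when $n=2$ or $\gamma>4/3$}

Let $A$ be an integrable, compactly supported field of nonnegative symmetric
matrices on $\R^{1+n}$. Let $N_0$ be the $L^1$ norm of the divergence of its time
row, and $N_1$ that of the other rows. Serre's inequality \cite{Se1,Se2} states
that
\[
\int(\det A)^{1/n}\le C_n(N_0+N_1)^{(n+1)/n}.
\]
Apply it to $LA(x,t/\lambda)L$, where $L=\operatorname{diag}(\lambda,1,\dots,1)$.
The bound becomes $C_n\lambda^{-1/n}(\lambda N_0+N_1)^{(n+1)/n}$. Optimizing in
$\lambda$,
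\begin{equation}\label{serre}
\int(\det A)^{1/n}\le CN_0^{1/n}N_1 .
\end{equation}

\begin{Proposition}\label{p51}
Let $\gamma_*=\gamma+1/n$, and let $K\subset Q$ be compact. For all small $r>0$,
\[
\int_K(j_r*\rho^\e)^{\gamma_*}\le Cr^{-1/3}.
\]
\end{Proposition}

\begin{proof}
Drop $\e$, and let a subscript $r$ denote convolution with $j_r$. The viscous term
is the divergence of the symmetric tensor
\[
\Sigma=\mu(\nabla u+\nabla u^{\mathsf T})+(\xi-\mu)(\Dv u)\,\mathrm{Id},
\]
which is bounded in $L^2(Q)$. Cover $K$ by $O(\ell^{-n-1})$ space-time grid cubes
$Z$ of side $\ell=r^{1/3}$. For one of them choose $0\le\phi\le1$, equal to $1$ on
$Z$ and supported in $3Z$, with $|\nabla_{t,x}\phi|\le C/\ell$. For $\Lambda>0$
let $\Sigma'=\Sigma1_{\{|\Sigma|\le\Lambda\}}$, so that
$|\Sigma-\Sigma'|\le|\Sigma|^2/\Lambda$. Define
\[
A=\phi\begin{pmatrix}\rho&m^{\mathsf T}\\
m&\rho u\otimes u+(P+\Lambda)\mathrm{Id}-\Sigma'\end{pmatrix}_{\!r}.
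\]
This matrix is nonnegative, and the Schur complement of its first entry is at
least $\phi P_r\mathrm{Id}$. Since $P_r\ge\rho_r^\gamma$, we have
$(\det A)^{1/n}\ge\rho_r^{\gamma_*}$ on $Z$.

Before multiplication by $\phi$, the time row is divergence free and the other
rows have divergence $\Dv(\Sigma-\Sigma')_r$. Therefore
\begin{gather*}
N_0\le CM_Z,\qquad\text{where }M_Z=\frac1\ell\int_{5Z}(\rho+|m|),\\
N_1\le\frac C\ell\int_{5Z}(|m|+\rho|u|^2+P)+C\Lambda\ell^n
+\frac C{\Lambda r}\|\Sigma\|_{L^2(5Z)}^2 .
\end{gather*}
Insert this in \eqref{serre} and optimize in $\Lambda$:
\[
\int_Z\rho_r^{\gamma_*}\le CM_Z^{1/n}\Big(\frac1\ell\int_{5Z}(|m|+\rho|u|^2+P)
+\frac{\ell^{n/2}}{r^{1/2}}\|\Sigma\|_{L^2(5Z)}\Big).
\]
By \eqref{en}, $M_Z\le C$ and $\sum_ZM_Z\le C/\ell$. H\"older's inequality then
gives $\sum_ZM_Z^{2/n}\le C\ell^{1-n}$. Summing over $Z$, with the Cauchy--Schwarz
inequality in the last term, we obtain
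\[
\int_K\rho_r^{\gamma_*}\le C\ell^{-1}+C(\ell/r)^{1/2}=Cr^{-1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(b)]
In both cases $2\gamma_*>n+\frac13$. So we may choose $\sigma\in(0,1]$ with
$\sigma<2-(n+\frac13)/\gamma_*$. Let $K\subset Q$ be compact, let $K'\subset Q$ be
a compact neighbourhood of it, and let $(x,t)\in K$. On $B_{r/4}(x)$ we have
$j_r*\rho^\e\ge cr^{-n}\cM\rho^\e(r/4,x,t)$. Hence, for small $r$,
\[
\cM\rho^\e(r/4,x,t)\le Cr^{n-n/\gamma_*}
\|j_r*\rho^\e(t)\|_{L^{\gamma_*}(K'_t)} .
\]
Thus \eqref{decay} holds on $K$ with
\[
a^\e(t)=C+C\sum_{r=2^{-j}\text{ small}}r^{2-\sigma-n/\gamma_*}
\|j_r*\rho^\e(t)\|_{L^{\gamma_*}(K'_t)} .
\]
By Proposition~\ref{p51} and the choice of $\sigma$, these functions are bounded in
$L^1(0,T)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t1}]
Take the subsequence and the set $E_0$ of Theorem~\ref{t2}, and put
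\[
E=E_0\cup S\cup\{t\ge T_*\}.
\]
If the initial densities do not converge, or if the approximation is not of the
type described in Section~1, put $E=Q$ instead. Assertion (i) follows from
Theorem~\ref{t2}, and assertion (ii) from Theorem~\ref{t3}(a); both are trivial
when $E=Q$. Condition \eqref{size} holds by Remark~\ref{vac}.

For solution sequences with convergent initial densities and with $n=2$ or
$\gamma>4/3$, Remark~\ref{vac} is not needed. Then $E=E_0$ by
Theorem~\ref{t3}(b), and the limit solves \eqref{ns} in all of $Q$. Since
$n-\gamma\le\Gamma(n)+1$, the coverings of Section~3 give \eqref{size} with heights
comparable to radii, even for $\beta=0$.
\end{proof}

\end{document}
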